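\documentclass[11pt]{article}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\aseq}{\alpha_{\mathrm{seq}}}
\newcommand{\awps}{\alpha_{\mathrm{wps}}}

\begin{document}

\title{Equilibria of Picking Sequences with Unequal Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much envy can remain at a pure Nash equilibrium when additive agents with unequal entitlements divide indivisible goods by a picking sequence. Under truthful reports, the standard weighted picking sequence is weighted envy-free up to one good (WEF1). We show that at every equilibrium an agent retains the fraction
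$\alpha(\omega)=(\sqrt{\omega^2+4\omega}-\omega)/2$
of this guarantee towards an agent whose entitlement is $\omega$ times her own. This factor is exactly right for the weighted picking sequence when $\omega\ge1$, and asymptotically right as $\omega\to0$. It is exactly right for every $\omega$ if the sequence is only required to balance the turns of the two agents. In particular, no constant fraction of WEF1 survives strategic behavior. If entitlements differ by a factor of at most $W$, the worst envy ratio lies between $\sqrt{W+1}$ and $\sqrt{W+1}+1/2$, and the envious agent in our examples is the one with the \emph{larger} entitlement. For Round-Robin our guarantee is $(\sqrt5-1)/2$, against the published $1/2$, but we do not determine the exact factor in that special case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Taking turns is among the oldest ways of dividing indivisible goods. Sports teams draft players this way, and coalition parties use it to distribute ministries. The participants often have unequal entitlements, and the usual response is to let those with larger entitlements pick more often. Such procedures are well understood when everybody picks sincerely. However, an agent can gain by postponing a good that nobody else wants, so the guarantees for sincere agents need not describe the outcome. Our aim is to find out what remains of them at equilibrium.

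The model is the following. A sequence of turns is fixed in advance, and each agent submits a ranking of the goods. At each of her turns, an agent receives the remaining good that she ranked highest. Valuations are additive and information is complete. We consider all pure Nash equilibria of this game and measure envy with the true valuations. The benchmark is weighted envy-freeness up to one good (WEF1), which the weighted picking sequence of \citet{CISZ} achieves under truthful reports.

For equal entitlements the weighted picking sequence is Round-Robin. \citet{AABFLR} recently showed that the fraction of the benchmark guaranteed at every equilibrium of Round-Robin is between $1/2$ and $2/3$. They asked for the sharp factor, and whether it depends on the order of the turns. We ask these questions for arbitrary entitlements. Let $\omega=w_j/w_i$ be the ratio between the entitlements of an envied agent $j$ and an envious agent $i$, and let
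\[
 \alpha(\omega)=\frac{\sqrt{\omega^2+4\omega}-\omega}{2}.
\]
Our findings are as follows.
\begin{itemize}
\item Every equilibrium gives agent $i$ a factor of at least $\alpha(\omega)$ towards agent $j$.
\item For the weighted picking sequence, this factor is sharp whenever $\omega\ge1$. For general sequences that balance the turns of $i$ and $j$, it is sharp for every $\omega>0$.
\item For the weighted picking sequence, the sharp factor is $(1+o(1))\sqrt\omega$ as $\omega\to0$.
\end{itemize}
We comment on these in turn.

\paragraph{The Guarantee}
The bound uses only that agent $i$ plays a best response and that $j$ does not run ahead of $i$ in the sequence. It does not depend on the number of other agents, on their turns or on their reports. At $\omega=1$ it equals $(\sqrt5-1)/2\approx0.618$.

\paragraph{Sharpness}
Two agents with the same entitlement alternate in the weighted picking sequence, just as they do in Round-Robin. Our examples show that the factor between them can be arbitrarily close to $(\sqrt5-1)/2$. Hence no argument that uses only this alternation can give a better bound for Round-Robin. The examples are not themselves Round-Robin instances, and the exact factor for Round-Robin remains open.

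\paragraph{Large Entitlements}
One might expect an agent who picks often to be well protected against envy. In fact, her value per unit of entitlement can be smaller than that of a rare picker's bundle by an unbounded factor, even after a good is removed from that bundle. We determine the worst ratio up to an additive $1/2$.

\subsection{Related Work}

Envy-freeness up to one good (EF1) goes back to \citet{LMMS} and \citet{Budish}. \citet{CISZ} introduced WEF1 and the weighted picking sequence. \citet{CSS} characterized the picking sequences that guarantee WEF1 to sincere agents, by the prefix condition that we use in Definition~\ref{def:balanced}.

Strategic picking has a long history. \citet{KC} and \citet{KNWX} study the game in which agents choose their picks adaptively. \citet{ABLM} study the complexity of finding a best ranking to submit. \citet{AGW} study pure Nash equilibria of the game in which rankings are submitted, and give a profile, the bluff profile, that is an equilibrium.

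The study of the fairness of Round-Robin equilibria with respect to the true valuations was initiated by \citet{ABFLLR}. The closest work to ours is that of \citet{AABFLR}, who revisit this question. Let $\alpha_{RR}$ be the largest EF1 factor that holds at every pure Nash equilibrium of Round-Robin. Let $\alpha_{RB}$ be the same quantity for recursively balanced sequences, in which no agent is ever more than one turn ahead of another. They prove $1/2\le\alpha_{RB}\le\alpha_{RR}\le2/3$. We are not aware of earlier bounds of this kind for unequal entitlements.

\subsection{Techniques and Difficulties}
\label{sec:techniques}

A best response is only known to be at least as good as every deviation. So to bound the envy of agent $i$, we need a deviation that collects a good share of the two equilibrium bundles of $i$ and $j$. The difficulty is that a deviation changes what everybody else picks, and it hurts $i$ in two ways. A good that she passes over may be taken before she moves again. Moreover, an agent who finds her intended good missing takes another one, which displaces a further agent, and so on. Such a chain can end at a good that $i$ meant to take much later. Many chains can end at about the same time.

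Following displaced picks is a standard way to compare two runs of a picking sequence, and is used for instance by \citet{ABFLLR}. We use it to charge each loss of the second kind to a distinct earlier turn of $j$. After that, every turn of $i$ can be decided separately. There is a critical value above which she keeps the good that she was going to take, and below which she takes the best remaining good of the two bundles. This type of rule, which compares the most urgent object with the most valuable one, comes from online packet scheduling, where it also leads to the golden ratio \citep{Kesselman}.

The examples pose the opposite difficulty, since they must rule out every deviation exactly. We let the contested goods have values in arithmetic progression. The loss from waiting and the loss from her own earlier picks then add up without interacting, and a single inequality covers all rankings of agent $i$. To obtain the sharp constant, somebody must also be able to take the last goods of $i$ long before she would take them, while leaving them alone in equilibrium. In the weighted picking sequence this role is played by agents with small entitlements, whose second and third turns are far apart.

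\paragraph{Organization}
Section~\ref{sec:prelim} defines the game and works through a small example. Section~\ref{sec:general} states the results and describes the deviation. Section~\ref{sec:sketch} outlines the main steps. Section~\ref{sec:rr} discusses Round-Robin, and Section~\ref{sec:future} lists what is left open. Complete proofs are in Appendices~\ref{app:lower} and~\ref{app:upper}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Problem definition}
There are $m$ indivisible goods and finitely many agents. Each agent $x$ has a nonnegative additive valuation $v_x$. A \emph{picking sequence} assigns each of the steps $1,\dots,m$ to an agent, and the steps assigned to $x$ are her \emph{turns}. Every agent reports a strict ranking of the goods. At each step, the agent whose turn it is takes the available good that she ranked highest. We write $A_x$ for the resulting bundle of $x$. A profile of reports is a \emph{pure Nash equilibrium}, or simply an equilibrium, if no agent can increase the true value of her bundle by changing her own report. Reporting bids, with a fixed rule for ties, gives the same game.

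Given entitlements $w_x>0$, the \emph{weighted picking sequence} always gives the next turn to an agent who minimizes $t_x/w_x$, where $t_x$ is her number of turns so far. Ties are broken by a fixed order of the agents, and our results hold for every such order. Equivalently, the turns of $x$ have \emph{timestamps} $0,1/w_x,2/w_x,\dots$, and all turns are served in order of timestamp until the goods run out.

\begin{definition}[Balanced Sequence]\label{def:balanced}
Let $\omega>0$. A picking sequence is \emph{$\omega$-balanced} for the ordered pair $(i,j)$ if $t_j\le\omega t_i+1$ in every prefix of the sequence.
\end{definition}

The weighted picking sequence is $(w_j/w_i)$-balanced for every pair $(i,j)$, because $j$ gets her $t_j$-th turn only when $(t_j-1)/w_j\le t_i/w_i$. Recursively balanced sequences are $1$-balanced for every pair.

\paragraph{Measuring envy}
We compare two agents at a time.

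\begin{definition}[Factor]
For a given ratio $\omega$, an allocation gives $i$ a \emph{factor} $\gamma$ towards $j$ if $A_j=\emptyset$ or there is a good $g\in A_j$ with
\[
 \omega\, v_i(A_i)\ \ge\ \gamma\, v_i(A_j\setminus\{g\}).
\]
\end{definition}

With $\omega=w_j/w_i$ and $\gamma=1$, this is the WEF1 condition for the pair. Let $\aseq(\omega)$ be the largest factor that holds at every equilibrium of every sequence that is $\omega$-balanced for $(i,j)$. Let $\awps(\omega)$ be the largest factor that holds at every equilibrium of every weighted picking sequence with $w_j/w_i=\omega$. In both definitions the goods, the valuations and the other agents are arbitrary. Clearly $\aseq(\omega)\le\awps(\omega)$.

\subsection{Warm-up: Three rounds}
\label{sec:warmup}

Consider three rounds of Round-Robin in the order $j,i,h_1,h_2$. Agent $i$ has positive value for six goods,
\[
 v_i(g_0)=3,\qquad v_i(a_1)=2,\quad v_i(a_2)=1,\qquad v_i(f_1)=3,\quad v_i(f_2)=2,\quad v_i(f_3)=1.
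\]
The other six goods are dummies, three for $h_1$ and three for $h_2$. The ranking of $j$ begins with $g_0,f_1,f_2,f_3$. Agent $h_t$ ranks her own dummies first, except that she inserts $a_t$ just above her $t$-th dummy. So $a_t$ disappears in round $t$ whether or not $i$ takes it.

\begin{table}[h]
\centering
\caption{The best plays of agent $i$ in three rounds}
\label{tab:small}
\medskip
\begin{tabular}{ccccc}
\hline\\[-2ex]
Play & Round 1 & Round 2 & Round 3 & Value\\[.5ex]
\hline\\[-2ex]
1 & $a_1$ & $a_2$ & $f_3$ & $2+1+1$\\
2 & $a_1$ & $f_2$ & nothing of value & $2+2$\\
3 & $f_1$ & $a_2$ or $f_3$ & nothing of value & $3+1$\\[.5ex]
\hline
\end{tabular}
\end{table}

Table~\ref{tab:small} lists the best plays of $i$, each of value $4$. Suppose that she uses the first one, and that every other agent values only the goods that she then receives. This is an equilibrium. Agent $j$ holds $g_0,f_1,f_2$, which are worth $5$ to agent $i$ after the best one is removed. The factor is $4/5$.

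\paragraph{Observations}
Three features of this example reappear in general.
\begin{enumerate}
\item The goods $a_t$ are perishable. A turn spent on a good of $j$ costs $i$ one of them.
\item The good $f_3$ is safe as long as $i$ leaves $j$ alone. If she takes a good of $j$, then $j$ moves down her ranking and reaches $f_3$.
\item Because the values fall in equal steps, these two costs cancel the gain from deviating, no matter when the deviation starts.
\end{enumerate}

\section{General Case}
\label{sec:general}

The number $\alpha=\alpha(\omega)$ is the root in $(0,1)$ of
\begin{equation}\label{eq:alpha}
 \alpha^2+\omega\alpha=\omega .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\omega>0$ we have $\aseq(\omega)=\alpha(\omega)$. For every $\omega\ge1$ we have $\awps(\omega)=\alpha(\omega)$. For $\omega<1$,
\[
 \alpha(\omega)\ \le\ \awps(\omega)\ \le\ \sqrt{\frac{\omega}{1+\omega}} .
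\]
\end{theorem}

By \eqref{eq:alpha}, the ratio of the last two bounds is $(1-\alpha+\alpha^2)^{-1/2}$. It never exceeds $2/\sqrt3$, and it tends to $1$ as $\omega\to0$.

\subsection{The Critical-Value Deviation}

Fix a sequence that is $\omega$-balanced for $(i,j)$ and a profile of reports. We call the resulting run the \emph{original run}. A \emph{deviation} is a run in which only the report of $i$ may be different. Write $v=v_i$. Let $A=\{a_1,\dots,a_r\}$ be the goods of $i$ in the original run, in the order in which she takes them. Let $G$ consist of the goods of $j$ in that run other than her first one, and let $U=A\cup G$.

\begin{definition}[Critical Value]
In a deviation, let $M_t$ be the largest value of a good of $U$ that is available at the $t$-th turn of $i$, with $M_t=0$ if there is none. The \emph{critical value} of that turn is $\alpha M_t$.
\end{definition}

\begin{quote}
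\emph{Critical-value deviation:} At her $t$-th turn, agent $i$ takes $a_t$ if it is available and $v(a_t)\ge\alpha M_t$. Otherwise she takes a most valuable available good of $U$. If no good of $U$ is available, she takes any good.
\end{quote}

Although the rule is stated adaptively, it corresponds to a legal report. The other reports are fixed, so the rule determines a list of picks, and $i$ obtains exactly these picks by placing them at the top of her ranking in the same order.

\subsection{Properties of the Deviation}

Consider a good of $U$ that goes to another agent in the critical-value deviation. We call it \emph{abandoned} if it is some $a_t$ and is taken after the $t$-th turn of $i$. Otherwise we call it \emph{stolen}.

\begin{proposition}\label{prop:count}
For $t=0,\dots,r$, at most $\omega t$ goods are stolen while $i$ has had at most $t$ turns.
\end{proposition}

\begin{proposition}\label{prop:value}
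The critical-value deviation gives $i$ a value of at least $\frac{\alpha}{\alpha+\omega}\,v(U)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If the original report of $i$ is a best response, then $\omega\,v(A)\ge\alpha\,v(G)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:value}, $(\alpha+\omega)\,v(A)\ge\alpha\,(v(A)+v(G))$.
\end{proof}

\subsection{Unfair equilibria}

The upper bounds come from three families of equilibria.

\begin{proposition}\label{prop:two}
For every $\omega>0$ we have $\awps(\omega)\le\sqrt{\omega/(1+\omega)}$, even if every agent other than $j$ has the same entitlement as $i$.
\end{proposition}

\begin{proposition}\label{prop:seq}
For every $\omega>0$ we have $\aseq(\omega)\le\alpha(\omega)$.
\end{proposition}

\begin{proposition}\label{prop:wps}
For every $\omega\ge1$ we have $\awps(\omega)\le\alpha(\omega)$.
\end{proposition}

Propositions~\ref{prop:lower}--\ref{prop:wps} together prove Theorem~\ref{thm:main}. They also give a bound that covers all pairs of agents at once.

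\begin{corollary}\label{cor:spread}
Let $W\ge1$, and consider all weighted picking sequences whose entitlements differ by a factor of at most $W$. Let $1/E(W)$ be the largest factor that holds for every pair of agents at every equilibrium of these sequences. Then
\[
 \sqrt{W+1}\ \le\ E(W)\ \le\ \tfrac12+\sqrt{W+\tfrac14}.
\]
\end{corollary}

\begin{proof}
We have $1/\alpha(\omega)=\frac12+\sqrt{1/\omega+1/4}$, and every pair has $\omega\ge1/W$. So Proposition~\ref{prop:lower} gives the upper bound. Proposition~\ref{prop:two} with $\omega=1/W$ gives the lower bound.
\end{proof}

\section{Proof Sketches}
\label{sec:sketch}

This section explains where the constant comes from on both sides. The appendices contain the full arguments.

\subsection{Value of the Deviation}

An agent other than $i$ takes a good ahead of its original step only when her own intended good is missing. Tracing missing goods backwards assigns to every stolen good its own turn of $j$, and this gives Proposition~\ref{prop:count}. The values $M_t$ do not increase, so a theft that is delayed cannot do more harm. We may therefore account for the thefts as a loss of $\omega M_t$ at the $t$-th turn of $i$.

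If $i$ keeps $a_t$, she gains at least $\alpha M_t$ and loses at most $\omega M_t$. If she takes the best good, she gains $M_t$ and loses at most $(\alpha+\omega)M_t$, counting the good that she abandons. The ratios of loss to gain are $\omega/\alpha$ and $\alpha+\omega$, and \eqref{eq:alpha} says that they are equal.

\subsection{Ladders}

Let agent $i$ have $T+P$ turns. In equilibrium she uses the first $T$ for perishable goods and the last $P$ for goods from a \emph{ladder}, whose values are $L,L-1,\dots,1$. Agent $j$ descends the ladder from the top and takes $C=L-P$ of its goods. Suppose that $j$ has taken $J(t)$ of them by the $t$-th turn of $i$. We give the perishable good of that turn the value $C-J(t)$. If $i$ instead takes her $k$-th ladder good from the top at that turn, her net gain is
\[
 \bigl(L+1-k-J(t)\bigr)-\bigl(C-J(t)\bigr)=P+1-k ,
\]
which does not depend on $t$. So it is optimal to take $P$ ladder goods, and she may as well take them last.

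The envy is greatest if $j$ gets the top $C\approx\omega T$ goods of the ladder and then stops. With $P\approx\alpha T$, the factor tends to $(\omega+\alpha^2)/(\omega+2\alpha)=\alpha$. In the weighted picking sequence $j$ does not stop. If she continues down the ladder, we obtain Proposition~\ref{prop:two}. If she turns to worthless goods, she cannot rank the bottom of the ladder above them, so she no longer deters a deviation. For $\omega\ge1$ we restore the deterrent indirectly. When $j$ finds her ladder goods gone, she takes the intended good of an agent with a small entitlement, and that agent takes the next good of the ladder.

\section{Comparison with Round-Robin}
\label{sec:rr}

Table~\ref{tab:values} shows some values of our bounds. We make three remarks about equal entitlements.

\begin{table}[h]
\centering
\caption{Bounds on $\awps(\omega)$, to three decimals}
\label{tab:values}
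\medskip
\begin{tabular}{lcccccc}
\hline\\[-2ex]
$\omega=w_j/w_i$ & $1/100$ & $1/10$ & $1/2$ & $1$ & $2$ & $10$\\[.5ex]
\hline\\[-2ex]
Lower bound & $0.095$ & $0.270$ & $0.500$ & $0.618$ & $0.732$ & $0.916$\\
Upper bound & $0.100$ & $0.302$ & $0.577$ & $0.618$ & $0.732$ & $0.916$\\[.5ex]
\hline
\end{tabular}
\end{table}

\begin{enumerate}
\item Proposition~\ref{prop:lower} with $\omega=1$, together with the upper bound of \citet{AABFLR}, gives $(\sqrt5-1)/2\le\alpha_{RB}\le\alpha_{RR}\le2/3$.
\item For $\omega=1$, the sequence in the proof of Proposition~\ref{prop:seq} is Round-Robin in which one agent leaves after a prescribed number of rounds. So a single quota is enough to bring the factor towards that agent down to $(\sqrt5-1)/2$.
\item Both of our sharp constructions use an agent who has no turn during a long stretch of the turns of $i$. Plain Round-Robin has no such agent. By Proposition~\ref{prop:wps}, any proof that $\alpha_{RR}>(\sqrt5-1)/2$ must use the turns of agents other than $i$ and $j$.
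\end{enumerate}

\section{Conclusion and future directions}
\label{sec:future}

We have found the exact equilibrium guarantee between two agents whose turns are balanced, and have shown that the standard weighted picking sequence attains it whenever the envied agent has at least the entitlement of the envious one. Several questions remain.

\begin{itemize}
\item For $\omega<1$ our bounds on $\awps(\omega)$ agree only asymptotically. What is the exact value?
\item The values of $\alpha_{RR}$ and $\alpha_{RB}$, asked for by \citet{AABFLR}, are still unknown. Is either of them larger than $(\sqrt5-1)/2$?
\item In our examples agent $i$ has many best responses, and we use the one that leaves her most envious. Does a natural refinement of Nash equilibrium restore a constant factor for all entitlements?
\end{itemize}

\appendix

\section{Analysis of the Critical-Value Deviation}
\label{app:lower}

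\subsection{Notations}

Let $o_\tau$ be the good taken at step $\tau$ of the original run. We say that this good is \emph{due} at step $\tau$. In a deviation, a good is taken \emph{early} if it is taken before the step at which it is due. The first lemma holds for every deviation, and we use it again in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:early}
The following hold in every deviation.
\begin{enumerate}
\item[(a)] If an agent other than $i$ takes a good early at step $\tau$, then $o_\tau$ was taken early.
\item[(b)] After any step, the number of goods that are gone but not yet due is at most the number of turns that $i$ has had.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be the good that the agent takes. It is due after step $\tau$, so it was available at step $\tau$ of the original run. The agent therefore ranks $o_\tau$ above $e$. Her report has not changed, so in the deviation $o_\tau$ was gone before step $\tau$.

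(b) At step $\tau$, this number rises by one if the good taken is early, and falls by one if $o_\tau$ was taken early. By (a), it can have a net increase only at a turn of $i$.
\end{proof}

\subsection{Main Proof}

From here on we consider the critical-value deviation. Note that $i$ takes only goods of $U$ as long as any good of $U$ is available.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\tau$ be the length of the longest prefix that contains at most $t$ turns of $i$. If this prefix contains $t_j$ turns of $j$, then the number of goods of $G$ that are due by step $\tau$ is $\max\{t_j-1,0\}\le\omega t$. So it suffices to map the goods stolen by step $\tau$ injectively to goods of $G$ that are due by step $\tau$.

For a good $e$ that is taken early, at step $\sigma$, by an agent other than $i$, define $\psi(e)=o_\sigma$. The map $\psi$ is injective, since one good is taken at each step. We have $\psi(e)\notin A$, since $\sigma$ is not a turn of $i$. By Lemma~\ref{lem:early}(a), $\psi(e)$ is taken early, and hence before $e$.

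Now let $e$ be stolen by step $\tau$. There are two cases.

\paragraph{Case 1: $e$ is not taken early}
A good of $A$ cannot be taken by another agent at its due step, and if it is taken later, it is abandoned. So $e\in G$. It is due by step $\tau$, and we map it to itself.

\paragraph{Case 2: $e$ is taken early}
Follow the chain $\psi(e),\psi^2(e),\dots$ until it first reaches a good of $U$. This is well defined. Indeed, a good of the chain outside $U$ was taken early, and at a time when $e\in U$ was still available. So it was not taken by $i$, and $\psi$ applies to it. Each good of the chain is taken strictly before the previous one, so the chain must reach $U$. Its last good lies in $U\setminus A=G$, was taken early, and is due by step $\tau$. We map $e$ to this good.

\medskip
Two chains in Case~2 cannot end at the same good. This is because $\psi$ is injective, and each chain starts in $U$ and has no good of $U$ in its interior. The images in Case~1 are not taken early, so they differ from those in Case~2. Hence the map is injective.
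\end{proof}

\begin{lemma}\label{lem:stolen}
The total value of the stolen goods is at most $\omega\sum_{t=1}^r M_t$.
\end{lemma}

\begin{proof}
Let $s_t$ be the number of goods stolen while $i$ has had exactly $t$ turns. By Proposition~\ref{prop:count}, $s_0=0$ and $s_1+\dots+s_t\le\omega t$. Each of the $s_t$ goods was available at the $t$-th turn of $i$, so it has value at most $M_t$. The sequence $M_t$ is non-increasing. Setting $M_{r+1}=0$, we get
\[
 \sum_{t=1}^r s_tM_t=\sum_{t=1}^r(s_1+\dots+s_t)(M_t-M_{t+1})
 \le\omega\sum_{t=1}^r t\,(M_t-M_{t+1})=\omega\sum_{t=1}^rM_t . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Let $x_t$ be the value of the good that $i$ takes at her $t$-th turn if that good is in $U$, and $0$ otherwise. Let $e_t=v(a_t)$ if $a_t$ is abandoned, and $0$ otherwise. Every good of $U$ is taken by $i$, abandoned or stolen. So by Lemma~\ref{lem:stolen},
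\[
 v(U)\le\sum_{t=1}^r\,(x_t+e_t+\omega M_t).
\]
We claim that $e_t+\omega M_t\le(\omega/\alpha)\,x_t$ for every $t$.

If no good of $U$ is available at turn $t$, both sides are zero. If $a_t$ is available and $v(a_t)\ge\alpha M_t$, then $e_t=0$ and $x_t\ge\alpha M_t$, and the claim follows. In the remaining case $x_t=M_t$. Here $a_t$ is either already gone, and then it is not abandoned, or it is worth less than $\alpha M_t$. So $e_t+\omega M_t\le(\alpha+\omega)\,x_t$, and $\alpha+\omega=\omega/\alpha$ by \eqref{eq:alpha}.

Summing over $t$ gives $v(U)\le(1+\omega/\alpha)\sum_t x_t$, as required.
\end{proof}

\section{Construction of the Unfair Equilibria}
\label{app:upper}

\subsection{The Common Part}

Let $T,P\ge1$ be integers and let $R=T+P$. In each construction the sequence ends with the $R$-th turn of $i$, and there are as many goods as steps. The construction specifies an integer $C\ge0$ and a non-decreasing function $J:\{1,\dots,R\}\to\{0,\dots,C\}$. Put
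\[
 L=C+P,\qquad c_t=C-J(t)\quad(1\le t\le R).
\]
There are \emph{perishable} goods $a_1,\dots,a_T$ and \emph{ladder} goods $f_1,\dots,f_L$, with
\[
 v_i(a_t)=c_t,\qquad v_i(f_y)=L+1-y .
\]
All other goods are worthless to $i$. We will choose reports with the following properties.
\begin{enumerate}
\item[(P1)] In the original run, $i$ takes $a_t$ at turn $t\le T$ and $f_{k+J(T+k)}$ at turn $T+k$. Agent $j$ takes all other ladder goods.
\item[(P2)] In every deviation, $a_t$ is gone before the $(t+1)$-th turn of $i$.
\item[(P3)] In every deviation, if $f_y$ is available at the $t$-th turn of $i$, then other agents have taken at least $J(t)$ of the goods $f_1,\dots,f_{y-1}$.
\end{enumerate}
Every agent other than $i$ has value $1$ for each good that she takes in the original run and value $0$ for all other goods.

\begin{lemma}\label{lem:ladder}
If (P1)--(P3) hold, then the reports form an equilibrium, and
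\begin{equation}\label{eq:values}
 v_i(A_i)=\sum_{t=1}^Rc_t+\frac{P(P+1)}2,\qquad
 v_i(A_j)=\frac{L(L+1)}2-\frac{P(P+1)}2-\sum_{t=T+1}^Rc_t .
\end{equation}
\end{lemma}

\begin{proof}
We have $v_i(f_{k+J(t)})=P+1-k+c_t$, so (P1) gives \eqref{eq:values}. Every agent other than $i$ gets all the goods that she values, so she has no profitable deviation.

Consider any deviation of $i$. Let her ladder goods be $f_{y_1},\dots,f_{y_K}$ with $y_1<\dots<y_K$, and suppose that she takes $f_{y_k}$ at turn $t_k$. Among the ladder goods with index below $y_k$, at least $J(t_k)$ go to other agents by (P3), and $k-1$ go to her. Hence $y_k\ge k+J(t_k)$, that is,
\[
 v_i(f_{y_k})\le c_{t_k}+P+1-k .
\]
At any other turn $t$, she takes a worthless good or, by (P2), a good $a_s$ with $s\ge t$. The numbers $c_t$ are nonnegative and non-increasing, so this good is worth at most $c_t$. Her total value is therefore at most
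\[
 \sum_{t=1}^Rc_t+\sum_{k=1}^K(P+1-k)\ \le\ \sum_{t=1}^Rc_t+\frac{P(P+1)}2=v_i(A_i). \qedhere
\]
\end{proof}

All three constructions start from a weighted picking sequence with $w_i=1$ and $w_j=\omega$. So the $t$-th turn of $i$ has timestamp $t-1$. Each step for which we do not name a good has its own \emph{dummy} good, to be taken at that step in the original run. We describe only the top of each ranking, and the rest is arbitrary. Agent $i$ ranks first the goods listed in (P1), in that order.

\paragraph{Guards}
There are $T$ agents $h_1,\dots,h_T$ of entitlement $1$. Each of them alternates with $i$, so $h_t$ has a turn between the $t$-th and $(t+1)$-th turns of $i$. Say that this is her $q$-th turn. She ranks her dummies in the order of her turns, and inserts $a_t$ just above her $q$-th dummy. In the original run $a_t$ is gone by her $q$-th turn, so she takes exactly her dummies. In any run, the top $q$ goods of an agent's ranking are gone after her $q$-th turn. Since $a_t$ is in position $q$ of the ranking of $h_t$, property (P2) holds.

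In the calculations below $\omega$ is fixed and $R\to\infty$. Both values in \eqref{eq:values} will be of order $R^2$, while each good is worth $O(R)$. So removing one good from $A_j$ does not affect the limiting factor.

\subsection{Two Entitlements}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Take the weighted picking sequence of $i$, $j$ and the guards. Call all turns of $j$ except her first \emph{active}. Let $C$ be the number of active turns, and let $J(t)$ be the number of those that precede the $t$-th turn of $i$. Agent $j$ ranks the dummy of her first turn at the top, followed by $f_1,\dots,f_L$.

In the original run, the $L$ ladder goods are taken in order of index during the $C$ active turns and the last $P$ turns of $i$. This gives (P1). In a deviation, the dummy of $j$ is gone after her first turn. So if $f_y$ is available at the $t$-th turn of $i$, then $j$ took a ladder good of smaller index at each of the $J(t)$ earlier active turns. This gives (P3).

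Let $P=\lfloor pR\rfloor$ for a constant $p\in(0,1)$. We have $C=\omega R+O(1)$ and $c_t=\omega(R-t)+O(1)$. By \eqref{eq:values},
\[
 \frac{2v_i(A_i)}{R^2}\to\omega+p^2,\qquad
 \frac{2v_i(A_j)}{R^2}\to(\omega+p)^2-p^2-\omega p^2=\omega(\omega+2p-p^2).
\]
So the factor tends to $(\omega+p^2)/(\omega+2p-p^2)$. Let $\gamma=\sqrt{\omega/(1+\omega)}$ and choose $p=\gamma/(1+\gamma)$. Since $\omega(1-\gamma^2)=\gamma^2$,
\[
 (\omega+p^2)-\gamma(\omega+2p-p^2)=\omega(1-\gamma)-\frac{\gamma^2}{1+\gamma}=0 .
\]
Hence the factor tends to $\gamma$.
\end{proof}

\subsection{An Agent Who Stops Early}

\begin{proof}[Proof of Proposition~\ref{prop:seq}]
Take the same sequence and delete all turns of $j$ with timestamp at least $T$. The result is still $\omega$-balanced for $(i,j)$. Define the active turns, $C$, $J$ and the ranking of $j$ as in the previous proof. Properties (P1) and (P3) hold for the same reasons.

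Now $C=\omega T+O(1)$. We have $c_t=\omega(T-t)+O(1)$ for $t\le T$, and $c_t=0$ for $t>T$. Let $P=\lfloor\alpha T\rfloor$. By \eqref{eq:values},
\begin{equation}\label{eq:limit}
 \frac{\omega\,v_i(A_i)}{v_i(A_j)}\ \to\
 \frac{\omega(\omega+\alpha^2)}{(\omega+\alpha)^2-\alpha^2}
 =\frac{\omega+\alpha^2}{\omega+2\alpha}=\alpha ,
\end{equation}
where the last equality is \eqref{eq:alpha}.
\end{proof}

\subsection{The Weighted Picking Sequence}

\begin{proof}[Proof of Proposition~\ref{prop:wps}]
Let $\omega\ge1$ and $P=\lfloor\alpha T\rfloor$. This time no turn is deleted. Call a turn of $j$ \emph{active} if its timestamp lies in $(0,T)$, and let $C$ be the number of active turns. Let $n(u)$ be the number of active turns with timestamp less than $u$, and put $J(t)=n(t-1)$. As in the previous proof, $C=\omega T+O(1)$, $c_t=\omega(T-t)+O(1)$ for $t\le T$, and $c_t=0$ for $t>T$. So \eqref{eq:limit} applies once we have reports that satisfy (P1) and (P3).

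For $u=0,\dots,T-1$, \emph{period $u$} consists of the steps with timestamp in $[u,u+1)$. Each period contains one turn of $i$. Since $\omega\ge1$, each of the periods $u+1,\dots,T-1$ contains at least one active turn. Thus
\begin{equation}\label{eq:room}
 C\ \ge\ n(u+1)+T-1-u .
\end{equation}

\paragraph{Helpers}
For each period $u$, choose $x_u\in(u+\frac12,u+1)$ larger than all timestamps of $j$ in that period. Add $R+1$ \emph{helpers} of entitlement $1/x_u$. Their turns have timestamps $0,x_u,2x_u,\dots$. The dummy for the second turn of a helper is called her \emph{trigger}, and we say that it belongs to period $u$. Put
\[
 \ell_u=\min\bigl\{L,\ \max\{C,\ C+2u+2-T\}\bigr\}.
\]
The rankings begin as follows.
\begin{itemize}
\item A helper of period $u$ ranks her first dummy, her trigger, the goods $f_{C+1},\dots,f_{\ell_u}$, and then her remaining dummies in the order of her turns.
\item Agent $j$ ranks her first dummy, the goods $f_1,\dots,f_C$, all triggers in order of period, and then her remaining dummies in the order of her turns.
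\end{itemize}

\paragraph{The original run}
We check, step by step, that everybody takes the intended good. Agent $j$ takes $f_1,\dots,f_C$ at her active turns. Her later turns have timestamp at least $T$, when all triggers are gone, so she then takes her dummies. Agent $i$ takes $f_{C+k}$ at timestamp $T+k-1$. A helper of period $u$ takes her first dummy and her trigger at her first two turns. If $C<C+k\le\ell_u$, then $T+k-1\le2u+1<2x_u$. So the goods $f_{C+1},\dots,f_{\ell_u}$ are gone before any third turn of this helper, and she continues with her dummies. Since $J(T+k)=C$, this gives (P1).

\paragraph{Deviations}
Fix a deviation in which $f_y$ is available at the $t$-th turn of $i$. We prove the following by induction on $u=0,\dots,\min\{t-1,T\}$:
\begin{quote}
In the steps with timestamp less than $u$, agents other than $i$ take at least $n(u)$ of the goods $f_1,\dots,f_{y-1}$.
\end{quote}
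The last case of this statement gives (P3), because $n(u)=C$ for all $u\ge T$. The case $u=0$ is trivial. Suppose that the statement holds for some $u<\min\{t-1,T\}$. The good $f_y$ is still available at the end of period $u$. Let $z\le y$ be the smallest index of a ladder good that is available at that time.

\paragraph{Case 1: $z>\ell_u$}
Then $\ell_u<L$, so by \eqref{eq:room},
\[
 \ell_u\ \ge\ C+2u+2-T\ \ge\ n(u+1)+u+1 .
\]
All of $f_1,\dots,f_{\ell_u}$ are gone, and $i$ has had only $u+1$ turns. Hence other agents have taken at least $n(u+1)$ of them.

\paragraph{Case 2: $z\le C$}
At each active turn of period $u$, the first dummy of $j$ is gone and $f_z$ is available, so $j$ takes a ladder good of index less than $z$. This adds $n(u+1)-n(u)$ goods to those counted by the inductive hypothesis.

\paragraph{Case 3: $C<z\le\ell_u$}
Consider an active turn of period $u$. The first dummy of $j$ is gone. So are the triggers of all earlier periods, since each is ranked second by a helper who has already had two turns. The $R+1$ triggers of period $u$ are not yet due, so by Lemma~\ref{lem:early}(b) at least one of them is available. Therefore $j$ takes either one of $f_1,\dots,f_C$ or a trigger of period $u$.

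Suppose that she takes a trigger. Its helper has her second turn later in the same period, and then finds both her first dummy and her trigger gone. She next ranks $f_{C+1},\dots,f_{\ell_u}$. This list contains $f_z$, which survives the period, so she takes a ladder good of index less than $z$.

Thus each active turn of period $u$ causes an agent other than $i$ to take a ladder good of index less than $z$ within the period. Different turns give different goods, because different triggers have different helpers. This again adds $n(u+1)-n(u)$ goods.

\medskip
The three cases complete the induction, so (P3) holds. Lemma~\ref{lem:ladder} and \eqref{eq:limit} now show that $\awps(\omega)\le\alpha(\omega)$.
\end{proof}

\end{document}
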